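\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\by}{\boldsymbol y}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Lower tail of the $\beta$-Jacobi ensemble]{A short proof of the lower tail large deviations of the $\beta$-Jacobi ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Zeng on the probability that all eigenvalues of the rescaled $\beta$-Jacobi ensemble lie in a given interval. As in their theorem, we assume only $\beta n\to\infty$, include the critical and degenerate parameter regimes, and determine the support, density and rate explicitly. We use no large deviation principle, no theorem of potential theory and no asymptotics of the gamma function. The constrained equilibrium measure comes from minimizing a convex function of two real variables, and the boundary singularities are removed by one ratio of Selberg integrals.
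\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pushing the largest eigenvalue of a random matrix below its typical position displaces a positive fraction of the spectrum, and the probability of this event decays at speed $\beta n^2$. The rates for the Hermite, Laguerre and Jacobi ensembles were computed by physicists in \cite{DM06}, \cite{VMB07} and \cite{RKP12}. The usual rigorous route goes through a large deviation principle (LDP) for the empirical measure, in the manner of \cite{BAG97}; see \cite{HP06,ES08,Ma23} for the Jacobi ensemble under various restrictions on $\beta$ and the parameters. Wang and Zeng recently proved one statement that contains all three rates and needs only $\beta n\to\infty$. It is the main result of their paper \cite[Theorem 1.2]{WZ26}, and theirs is the only proof we know in this generality. The purpose of this paper is to give a simpler one.

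Let $\beta=\beta_n>0$ and $p_1,p_2\ge n$. The $\beta$-Jacobi ensemble is the law on $(0,1)^n$ with density proportional to
\begin{equation}\label{eq:pdf}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n
\lambda_i^{\beta(p_1-n+1)/2-1}(1-\lambda_i)^{\beta(p_2-n+1)/2-1}.
\end{equation}
We assume throughout that
\[
\beta n\to\infty,\qquad \frac n{p_1}\to\gamma\in[0,1],\qquad
\frac{p_1}{p_2}\to\sigma\in[0,\infty),\qquad \sigma\gamma\le1,
\]
and study the rescaled eigenvalues $y_i=((p_1+p_2)\lambda_i-p_1)/\sqrt{p_1n}$.

The proof rests on two ideas.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Solve the variational problem first. The limiting potential is convex, so the problem reduces to minimizing a convex function of the two endpoints. One cosine series then gives the density and the energy in every regime.
\item Compare the partition function directly with this solution. The lower bound is Jensen's inequality. The upper bound is a pointwise bound on the Hamiltonian, combined with an estimate at the single value $\beta=2/n$. That estimate follows from a ratio of two Selberg integrals in which all gamma functions cancel.
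\end{enumerate}

Put
\[
a=\sqrt\gamma,\qquad b=\sigma\sqrt\gamma,\qquad
A=\frac{1-\gamma}{2\gamma},\qquad B=\frac{1-\sigma\gamma}{2\sigma\gamma},
\]
where $A$ and $B$ are used only when their denominators are positive. Let $D=[-1/a,1/b]\cap\R$, with $1/0=\infty$. The limiting potential is $+\infty$ off $D$, and on $D$ it is
\begin{equation}\label{eq:V}
V(x)=\begin{cases}
-A\log(1+ax)-B\log(1-bx),&\sigma\gamma>0,\\
-A\log(1+ax)+x/(2a),&\sigma=0<\gamma,\\
(1+\sigma)x^2/4,&\gamma=0.
\end{cases}
\end{equation}
\emph{Here and below, a term with coefficient zero is omitted.} The function $V$ is convex and lower semicontinuous, and $V(x)\ge c|x|-C$ for some $c,C>0$. Write $\cM_1(K)$ for the set of probability measures on $K$. For $\nu\in\cM_1(\R)$ with $\int V\dd\nu<\infty$, let
\[
\Sigma(\nu)=\iint\log|x-y|\,\nu(\dd x)\nu(\dd y),\qquad
\cE(\nu)=\int V\dd\nu-\frac12\Sigma(\nu),
\]
and let $\cE(\nu)=\infty$ for all other $\nu$. Set $C_V=\inf\cE$ and $I_V=\cE-C_V$.

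For $s<t$ in $D$, let $m=(s+t)/2$ and $h=(t-s)/2$. For an affine function $\ell$ that is positive on $(s,t)$, let
\begin{equation}\label{eq:Mr}
M=\frac{\sqrt{\ell(t)}+\sqrt{\ell(s)}}2,\qquad
r=\frac{\sqrt{\ell(t)}-\sqrt{\ell(s)}}{\sqrt{\ell(t)}+\sqrt{\ell(s)}},\qquad
\Delta=\sqrt{\ell(s)\ell(t)}=M^2(1-r^2).
\end{equation}
The subscripts $1$ and $2$ will refer to $\ell(x)=1+ax$ and $\ell(x)=1-bx$. Define
\begin{equation}\label{eq:Lambda}
\Lambda(s,t)=-\frac12\log\frac h2+
\begin{cases}
\begin{aligned}
&-2A\log M_1-2B\log M_2+A^2\log(1-r_1^2)\\
&\quad+2AB\log(1-r_1r_2)+B^2\log(1-r_2^2),
\end{aligned}&\sigma\gamma>0,\\[3ex]
-2A\log M_1+A^2\log(1-r_1^2)+\dfrac{m+Ar_1h}{2a}-\dfrac{h^2}{16\gamma},&\sigma=0<\gamma,\\[2ex]
\dfrac{1+\sigma}4\Bigl(m^2+\dfrac{h^2}2\Bigr)-\dfrac{(1+\sigma)^2}{16}\Bigl(m^2h^2+\dfrac{h^4}8\Bigr),&\gamma=0.
\end{cases}
\end{equation}
Finally, let $g(x)=((1-x)^2\log(1-x)+x)/x^2$ for $0<x\le1$, and $g(0)=3/2$.

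\begin{theorem}[Wang--Zeng]\label{thm:main}
Let $-1/a\le\zeta_1<\zeta_2\le1/b$ and $K=[\zeta_1,\zeta_2]\cap\R$. Then $I_V$ has a unique minimizer $\mu_K$ in $\cM_1(K)$, and
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1{\beta n^2}\log\PP(\zeta_1\le y_i\le\zeta_2,\ 1\le i\le n)=-I_V(\mu_K).
\end{equation}
The measure $\mu_K$ has the support $[s,t]$ and the density stated in Proposition \ref{pr:supp}, and $I_V(\mu_K)=\Lambda(s,t)-C_V$, where
\begin{equation}\label{eq:CV}
C_V=\frac14\Bigl[g(\gamma)+g(\sigma\gamma)-g\Bigl(\frac{\sigma\gamma}{1+\sigma}\Bigr)+\log(1+\sigma)\Bigr].
\end{equation}
For $\gamma=0$, this rate is the Hermite rate (potential $x^2/2$) of the interval $\sqrt{(1+\sigma)/2}\,K$. For $\sigma=0<\gamma$, it is the Laguerre rate of $K$. For $\gamma=1$ and $0<\sigma\le1$,
\begin{equation}\label{eq:crit}
\begin{split}
I_V(\mu_K)={}&-\frac12\log\frac{(1+\sigma)(t-s)}4
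-\frac{(1-\sigma)(1+3\sigma)}{4\sigma^2}\log\bigl(\sqrt{1+\sigma}\,M_2\bigr)\\
&+\frac{(1-\sigma)^2}{4\sigma^2}\log\frac{\Delta_2}{(1-\sigma)\sqrt{1+\sigma}\,M_2}.
\end{split}
\end{equation}
\end{theorem}

The proof in \cite{WZ26} first establishes local large deviation bounds for the empirical measure, using a Fatou lemma for varying measures and the strong law for $U$-statistics. These are combined with a tail estimate, a covering argument and an approximation lemma. Checking the hypotheses requires a Stirling analysis of the Selberg product. The minimizer is then found from several theorems of \cite{ST97} and from principal value and logarithmic integrals, separately in each regime, and \eqref{eq:CV} is taken from \cite{Ma23}. None of these steps is needed here. Apart from standard real analysis, we quote only Selberg's formula \eqref{eq:selberg}. The general LDP \cite[Theorem 1.1]{WZ26} and the upper tail results of that paper are neither used nor reproved.

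\begin{remark}
Several ingredients are borrowed. From \cite[Assumption (A3)]{WZ26} we take the idea of treating $1/(\lambda(1-\lambda))$ as a separate weight and spending a vanishing fraction of $\beta$ to control it. Ratios of Selberg integrals with shifted exponents are classical; see \cite{Aom87}. Pairing Jensen's inequality with a regularized energy is the usual scheme for concentration of Coulomb gases \cite{MMS14,CHM18,GZ19}, and the Fourier form of the logarithmic energy is standard. The expansion \eqref{eq:haagerup} is Haagerup's. The resulting series for the density and the energy appear in \cite{GP13} and \cite[Theorem 1 and Proposition 1]{LP13}, and with symmetric walls in \cite{CFLV19}. The function $F$ in \eqref{eq:F} is the functional of Mhaskar and Saff \cite{MS85}, and convexity off the support is a familiar device \cite[Section IV.1]{ST97}. For $\sigma\gamma>0$, the explicit formulas go back to \cite{RKP12}. Our contribution is the way these tools are combined, in particular the use of Lemma \ref{le:hot} in place of Selberg asymptotics and the proof of Proposition \ref{pr:eq} for all walls and regimes at once.
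\end{remark}

Section \ref{se:gen} constructs $\mu_K$ and computes the limit of the partition function. Section \ref{se:jac} makes the support explicit and completes the proof of Theorem \ref{thm:main}. Appendix \ref{app} contains the substitution of the unconstrained endpoints.

\section{Equilibrium measure and free energy}\label{se:gen}

Below, $c$ and $C$ are positive constants independent of $n$, which may change from line to line. The set $K$ is as in Theorem \ref{thm:main}; the choice $K=D$ is allowed.

\subsection{Preliminaries on logarithmic potentials}

Let $\omega_{s,t}$ be the arcsine law on $[s,t]$, that is, the law of $x=m+h\cos\theta$ with $\theta$ uniform on $(0,\pi)$. We use the Fourier series
\[
\log|1+re^{\ii\theta}|=-\sum_{k\ge1}\frac{(-r)^k}k\cos k\theta,\qquad -1\le r\le1,
\]
which converges in $L^2$. If $y=m+h\cos\phi$, then $|x-y|=\frac h2|1-e^{\ii(\theta+\phi)}|\,|1-e^{\ii(\theta-\phi)}|$. Hence, for each $\theta$,
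\begin{equation}\label{eq:haagerup}
\log|x-y|=\log\frac h2-2\sum_{k\ge1}\frac{\cos k\theta\cos k\phi}k\qquad\text{in }L^2(\dd\phi).
\end{equation}
In particular,
\begin{equation}\label{eq:arcsine}
\int\log|x-y|\,\omega_{s,t}(\dd y)=\log\frac{t-s}4,\qquad x\in[s,t].
\end{equation}

For $s<t$ in $D$, expand $V(m+h\cos\theta)=\sum_{k\ge0}v_k\cos k\theta$. In the notation \eqref{eq:Mr} we have $\ell(x)=M^2|1+re^{\ii\theta}|^2$, since both sides are affine in $\cos\theta$ and agree at $\theta=0,\pi$. So the three kinds of terms in \eqref{eq:V} contribute as follows.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{term}&v_0&v_k,\ k\ge1&\sum_kkv_k\cos k\theta\\ \hline
-\log\ell(x)&-2\log M&2(-r)^k/k&\Delta/\ell(x)-1\\
x&m&v_1=h&x-m\\
x^2&m^2+h^2/2&v_1=2mh,\ v_2=h^2/2&2x(x-m)-h^2
\end{array}
\end{equation}
Coefficients not listed vanish. The last entry of the first row requires $|r|<1$ and is the formula for the Poisson kernel. If $V(s),V(t)<\infty$, then $v_k$ decays geometrically, and we set
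\[
f_{s,t}(x)=1-\sum_{k\ge1}kv_k\cos k\theta .
\]
The entries in the last column of \eqref{eq:table} are convex in $x$, and the coefficients $A$, $B$, $1/(2a)$, $(1+\sigma)/4$ are nonnegative. Therefore \emph{$f_{s,t}$ is concave on $[s,t]$}.

The next inequality will be applied both to competitors in the variational problem and to empirical measures. We write $\hat\nu(\xi)=\int e^{\ii\xi x}\nu(\dd x)$.

\begin{lemma}\label{le:energy}
Let $\mu\in\cM_1(\R)$ have compact support and a density $\rho\in L^{3/2}(\R)$. Then $U(x)=\int\log|x-y|\,\mu(\dd y)$ is continuous. Moreover, for every $\eps>0$ and every $\nu\in\cM_1(\R)$ with finite first moment,
\begin{align*}
\iint\log|x-y+\ii\eps|\,\nu(\dd x)\nu(\dd y)
\le{}&2\int U\dd\nu-\Sigma(\mu)+C\eps^{1/3}\\
&-\int_0^\infty|\hat\nu(\xi)-\hat\mu(\xi)|^2e^{-\eps\xi}\,\frac{\dd\xi}\xi,
\end{align*}
where $C$ depends only on $\mu$.
\end{lemma}

\begin{proof}
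Let $U_\eps(x)=\int\log|x-y+\ii\eps|\,\mu(\dd y)$. By H\"older's inequality and scaling,
\[
0\le U_\eps-U\le\|\rho\|_{3/2}\Bigl(\int_\R\log^3|1+\ii\eps/y|\,\dd y\Bigr)^{1/3}=C\eps^{1/3}.
\]
Thus $U$ is a uniform limit of continuous functions. Integrating the identity $\log|x+\ii\eps|=\log\eps+\int_0^\infty(1-\cos\xi x)e^{-\eps\xi}\,\dd\xi/\xi$ gives
\[
\iint\log|x-y+\ii\eps|\,(\nu-\mu)(\dd x)(\nu-\mu)(\dd y)
=-\int_0^\infty|\hat\nu-\hat\mu|^2e^{-\eps\xi}\,\frac{\dd\xi}\xi .
\]
Expand the left side. The cross term is $-2\int U_\eps\dd\nu$, and the $\mu\otimes\mu$ term is at least $\Sigma(\mu)$.
\end{proof}

\subsection{The constrained equilibrium measure}

On the triangle $T_K=\{(s,t)\in K^2:s<t\}$, consider
\begin{equation}\label{eq:F}
F(s,t)=\frac1\pi\int_0^\pi V(m+h\cos\theta)\,\dd\theta-\log\frac h2=v_0-\log\frac h2 .
\end{equation}
This function is convex, because $V$ and $-\log$ are convex and $m,h$ are linear in $(s,t)$. Suppose that $V(s),V(t)<\infty$. Differentiate \eqref{eq:F} under the integral, and use
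\[
hV'(x)=\sum_{k\ge1}kv_k\frac{\sin k\theta}{\sin\theta},\qquad
\frac1\pi\int_0^\pi\frac{\sin k\theta}{\sin\theta}(1\pm\cos\theta)\,\dd\theta=(\pm1)^{k-1}.
\]
The result is
\begin{equation}\label{eq:dF}
(t-s)\,\partial_sF=f_{s,t}(s),\qquad (t-s)\,\partial_tF=-f_{s,t}(t).
\end{equation}

\begin{proposition}\label{pr:eq}
The function $F$ has a unique minimizer $(s,t)$ in $T_K$, and $V(s),V(t)<\infty$. The measure $\mu_K=f_{s,t}\,\omega_{s,t}$ is a probability measure with support $[s,t]$, and its potential $U(x)=\int\log|x-y|\,\mu_K(\dd y)$ satisfies
\begin{equation}\label{eq:EL}
V-U=F(s,t)\ \text{ on }[s,t],\qquad V-U\ge F(s,t)\ \text{ on }K.
\end{equation}
It is the unique minimizer of $\cE$ in $\cM_1(K)$, and
\begin{equation}\label{eq:energy}
\cE(\mu_K)=F(s,t)+\frac12\Sigma(\mu_K)=v_0-\frac12\log\frac h2-\frac14\sum_{k\ge1}kv_k^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:table}, $F$ is finite and continuous on $T_K$. Since $V(x)\ge c|x|-C$, we have $F\ge c\max\{|m|,h\}-C-\log h$, which tends to $\infty$ as $h\to0$ or $|m|+h\to\infty$. So a minimizer $(s,t)$ exists; fix one. If $V(s)=\infty$, then $A>0$ and $s=-1/a$. In that case the term $-2A\log M_1$ of $F$ has right derivative $-\infty$ in $s$, while the other terms have finite derivatives, contradicting minimality. Hence $V(s)<\infty$, and likewise $V(t)<\infty$.

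Shrinking $[s,t]$ is always allowed, so \eqref{eq:dF} shows that $f_{s,t}\ge0$ at both endpoints. Being concave with $\omega_{s,t}$-mean $1$, the function $f_{s,t}$ is positive on $(s,t)$. Thus $\mu_K$ is a probability measure with support $[s,t]$. Its density is at most a multiple of the arcsine density, so it lies in $L^{3/2}$. By \eqref{eq:haagerup}, for $x\in[s,t]$,
\[
U(x)=\log\frac h2+\sum_{k\ge1}v_k\cos k\theta=V(x)-F(s,t).
\]
The function $G=V-U-F(s,t)$ therefore vanishes on $[s,t]$. It is convex on $K\cap[t,\infty)$, as $-\log(x-y)$ is convex in $x$. Suppose that $G(t')<0$ for some $t'\in K$ with $t'>t$. Then $G<0$ on $(t,t']$. By \eqref{eq:arcsine} and Fubini's theorem, $\int U\dd\omega_{s,t'}=\log((t'-s)/4)$, so
\[
F(s,t')-F(s,t)=\int G\,\dd\omega_{s,t'}<0,
\]
a contradiction. The same argument applies to the left of $s$, and \eqref{eq:EL} follows.

Now $\Sigma(\mu_K)=\int V\dd\mu_K-F(s,t)$ by \eqref{eq:EL}, and $\int V\dd\mu_K=v_0-\frac12\sum_kkv_k^2$ by orthogonality. This gives \eqref{eq:energy}. Let $\nu\in\cM_1(K)$ satisfy $\int V\dd\nu<\infty$. The left side in Lemma \ref{le:energy} is at least $\Sigma(\nu)$. Letting $\eps\downarrow0$ and using \eqref{eq:EL} and \eqref{eq:energy}, we get
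\[
\cE(\nu)\ge\cE(\mu_K)+\frac12\int_0^\infty|\hat\nu-\hat\mu_K|^2\,\frac{\dd\xi}\xi .
\]
So $\mu_K$ is the unique minimizer of $\cE$ in $\cM_1(K)$. Its support determines $(s,t)$, which is therefore unique too.
\end{proof}

\subsection{Limit of the free energy}

Let $a_n=\sqrt{n/p_1}$ and $b_n=\sqrt{np_1}/p_2$, so that $a_n\to a$ and $b_n\to b$. With $p=p_1+p_2$, the rescaling reads
\begin{equation}\label{eq:resc}
\lambda=\frac{p_1}p(1+a_ny),\qquad 1-\lambda=\frac{p_2}p(1-b_ny).
\end{equation}
On $D_n=(-1/a_n,1/b_n)$, define $q_n(x)=(1+a_nx)(1-b_nx)$ and
\[
V_n(x)=-\frac{p_1-n+1}{2n}\log(1+a_nx)-\frac{p_2-n+1}{2n}\log(1-b_nx).
\]
For $J\subset\R$, put
\[
H_n(\by)=n\sum_{i=1}^nV_n(y_i)-\sum_{i<j}\log|y_i-y_j|,\qquad
Z_n(\beta,J)=\int_{(J\cap D_n)^n}e^{-\beta H_n(\by)}\prod_{i=1}^n\frac{\dd y_i}{q_n(y_i)} .
\]
Neither $H_n$ nor $q_n$ depends on $\beta$. By \eqref{eq:pdf} and \eqref{eq:resc},
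\begin{equation}\label{eq:ratio}
\PP(y_i\in K,\ 1\le i\le n)=Z_n(\beta,K)/Z_n(\beta,\R).
\end{equation}

\begin{proposition}\label{pr:free}
For $J=K$ and for $J=\R$,
\[
\lim_{n\to\infty}\frac1{\beta n^2}\log Z_n(\beta,J)=-\cE(\mu_{J\cap D}).
\]
\end{proposition}

We deduce this from two lemmas.

\begin{lemma}\label{le:Vn}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V_n\to V$ uniformly on compact subsets of the interior of $D$.
\item If $x_n\in D_n$ and $x_n\to x\in\R$, then $x\in D$ and $\liminf_nV_n(x_n)\ge V(x)$.
\item For all large $n$, $V_n(x)\ge c|x|-C$ on $D_n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:hot}
For all large $n$, $Z_n(2/n,\R)\le e^{Cn}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:free}]
Let $\mu=\mu_{J\cap D}$, with support $[s,t]$ and potential $U$.

\emph{Upper bound.} We first claim that
\begin{equation}\label{eq:inf}
\liminf_{n\to\infty}\ \inf_{J\cap D_n}(V_n-U)\ge F(s,t).
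\end{equation}
Take any $x_n\in J\cap D_n$. Along a subsequence with $|x_n|\to\infty$, we have $(V_n-U)(x_n)\to\infty$ by Lemma \ref{le:Vn}(iii), because $U(x)\le\log(1+|x|)+C$. Along a subsequence with $x_n\to x$, the lower limit is at least $(V-U)(x)\ge F(s,t)$, by Lemma \ref{le:Vn}(ii), the continuity of $U$ and \eqref{eq:EL}. This proves \eqref{eq:inf}.

Let $\by\in(J\cap D_n)^n$ and $\nu=n^{-1}\sum_j\delta_{y_j}$. Since the diagonal contributes $-n\log n$ to the following double sum,
\[
2\sum_{j<k}\log|y_j-y_k|\le\sum_{j,k=1}^n\log|y_j-y_k+\ii/n|+n\log n .
\]
Lemma \ref{le:energy} with $\eps=1/n$, followed by \eqref{eq:inf} and \eqref{eq:energy}, gives
\[
\frac{H_n(\by)}{n^2}\ge\int(V_n-U)\,\dd\nu+\frac12\Sigma(\mu)-Cn^{-1/3}\ge\cE(\mu)-o(1),
\]
uniformly in $\by$. For large $n$ we have $\beta>2/n$. Writing $\beta=(\beta-2/n)+2/n$, we obtain
\[
Z_n(\beta,J)\le\exp\bigl\{-(\beta n^2-2n)(\cE(\mu)-o(1))\bigr\}\,Z_n(2/n,\R).
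\]
The upper bound follows from Lemma \ref{le:hot} and $n=o(\beta n^2)$.

\emph{Lower bound.} Fix $0<\kappa<1$. Let $\mu'$ be the image of $\mu$ under $x\mapsto m+\kappa(x-m)$, and let $\rho'$ be its density. The support of $\mu'$ is a compact subset of $(s,t)$. For large $n$ it lies in $J\cap D_n$, and on it $V_n\to V$ uniformly and $\log q_n$ is uniformly bounded. By Jensen's inequality,
\begin{align*}
\log Z_n(\beta,J)&\ge\log\int\exp\Bigl\{-\beta H_n(\by)-\sum_i\log\bigl(q_n(y_i)\rho'(y_i)\bigr)\Bigr\}\,(\mu')^{\otimes n}(\dd\by)\\
&\ge-\beta n^2\int V_n\dd\mu'+\beta\binom n2\Sigma(\mu')-n\int\log(q_n\rho')\,\dd\mu' .
\end{align*}
The last term is $O(n)$, since $\rho'\in L^{3/2}$ has compact support. Hence
\[
\liminf_{n\to\infty}\frac1{\beta n^2}\log Z_n(\beta,J)\ge-\cE(\mu').
\]
As $\kappa\uparrow1$, we have $\cE(\mu')\to\cE(\mu)$, because $V$ is continuous on $[s,t]$ and $\Sigma(\mu')=\Sigma(\mu)+\log\kappa$.
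\end{proof}

\begin{proof}[Proof of Lemma \ref{le:Vn}]
The function $\psi(u,x)=\int_0^xw\,\dd w/(1+uw)$ maps $\{ux\ge-1\}$ continuously into $[0,\infty]$. It is finite when $ux>-1$, and $-\log(1+ux)=u^2\psi(u,x)-ux$. Using $p_1a_n=p_2b_n$, we find
\begin{align*}
V_n(x)&=\frac{p_1-n+1}{2p_1}\,\psi(a_n,x)+\frac{p_1(p_2-n+1)}{2p_2^2}\,\psi(-b_n,x)+\frac{n-1}{2n}(a_n-b_n)x,\\
V(x)&=\frac{1-\gamma}2\,\psi(a,x)+\frac{\sigma(1-\sigma\gamma)}2\,\psi(-b,x)+\frac{a-b}2\,x,
\end{align*}
where the second line holds on $D$ in all three cases of \eqref{eq:V}. The coefficients converge and $\psi\ge0$. This gives (i), (ii) and the bound $V_n(x)\ge-C|x|$.

That bound implies (iii) on $[-1,1]$, and on any side of $0$ on which $D$ is bounded. If $D$ is unbounded to the right, then $b=0$ and $V(1)>0$. As $V_n$ is convex and $V_n(0)=0$, we get $V_n(x)\ge xV_n(1)\ge xV(1)/2$ for $x\ge1$ and large $n$. If $D$ is unbounded to the left, then $\gamma=0$, and we use $V(-1)>0$ in the same way.
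\end{proof}

\begin{proof}[Proof of Lemma \ref{le:hot}]
Selberg's formula \cite{Sel44} (see also \cite{FW08}) states that, for $\alpha_1,\alpha_2,\tau>0$,
\begin{equation}\label{eq:selberg}
\begin{split}
S(\alpha_1,\alpha_2)&:=\int_{(0,1)^n}\prod_{i<j}|\lambda_i-\lambda_j|^{2\tau}\prod_{i=1}^n\lambda_i^{\alpha_1-1}(1-\lambda_i)^{\alpha_2-1}\dd\lambda_i\\
&=\prod_{j=0}^{n-1}\frac{\Gamma(\alpha_1+j\tau)\,\Gamma(\alpha_2+j\tau)\,\Gamma(1+(j+1)\tau)}{\Gamma(\alpha_1+\alpha_2+(n+j-1)\tau)\,\Gamma(1+\tau)} .
\end{split}
\end{equation}
The value $\beta=2/n$ corresponds to $\tau=1/n$ and $\alpha_l=(p_l-n+1)/n$ for $l=1,2$. By \eqref{eq:resc}, $q_n(y)=p^2\lambda(1-\lambda)/(p_1p_2)$. So deleting the weight $1/q_n$ raises $\alpha_1$ and $\alpha_2$ by one. Using $\Gamma(z+1)=z\Gamma(z)$ and putting $k=n-1-j$, we get
\begin{align*}
\frac{\int_{D_n^n}e^{-2H_n/n}\,\dd\by}{Z_n(2/n,\R)}
&=\Bigl(\frac{p^2}{p_1p_2}\Bigr)^n\frac{S(\alpha_1+1,\alpha_2+1)}{S(\alpha_1,\alpha_2)}
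=\prod_{k=0}^{n-1}\frac{(1-k/p_1)(1-k/p_2)\,p^2}{(p-k)(p-k+n)}\\
&\ge\Bigl(\frac{n!}{n^n}\Bigr)^2\Bigl(\frac23\Bigr)^n\ge\Bigl(\frac2{3e^2}\Bigr)^n,
\end{align*}
since $p_1,p_2\ge n$. Finally, $|x-y|\le(1+|x|)(1+|y|)$ and Lemma \ref{le:Vn}(iii) give
\[
\int_{D_n^n}e^{-2H_n/n}\,\dd\by\le\Bigl(\int_{D_n}(1+|x|)^2e^{-2V_n(x)}\,\dd x\Bigr)^n\le e^{Cn}.\qedhere
\]
\end{proof}

\section{The support and the rate function}\label{se:jac}

It remains to read off the formulas. Let $z\ne w$ be points where $V$ is finite, and let $[s,t]$ be the interval with these endpoints. Put $\cH_z(w)=1-f_{s,t}(w)$. By \eqref{eq:table},
\[
\cH_z(w)=\begin{cases}
A\Bigl(\sqrt{\frac{1+az}{1+aw}}-1\Bigr)+B\Bigl(\sqrt{\frac{1-bz}{1-bw}}-1\Bigr),&\sigma\gamma>0,\\[1.5ex]
A\Bigl(\sqrt{\frac{1+az}{1+aw}}-1\Bigr)+\frac{w-z}{4a},&\sigma=0<\gamma,\\[1.5ex]
\frac{1+\sigma}{16}(w-z)(z+3w),&\gamma=0.
\end{cases}
\]
For $z>-1/a$, let $s_*(z)$ be the root of $\cH_z(w)=1$ in $(-1/a,z)$ if $\gamma<1$, and let $s_*(z)=-1$ if $\gamma=1$. For $z<1/b$, let $t_*(z)$ be the root in $(z,1/b)$ if $\sigma\gamma<1$, and let $t_*(z)=1/b$ if $\sigma\gamma=1$. The next proof shows that these roots exist and are unique. Also set
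\[
R=\sqrt{1+\sigma-\sigma\gamma},\qquad u_\pm=\frac{a-b\pm2R}{1+\sigma}.
\]

\begin{proposition}\label{pr:supp}
The support of $\mu_K$ is
\begin{equation}\label{eq:supp}
[s,t]=\begin{cases}
[u_-,u_+],&\zeta_1\le u_-,\ \zeta_2\ge u_+,\\
[\zeta_1,t_*(\zeta_1)],&\zeta_1>u_-,\ \zeta_2\ge t_*(\zeta_1),\\
[s_*(\zeta_2),\zeta_2],&\zeta_2<u_+,\ \zeta_1\le s_*(\zeta_2),\\
[\zeta_1,\zeta_2],&\text{otherwise}.
\end{cases}
\end{equation}
In the first case $\mu_K=\mu_D$. The density of $\mu_K$ is $f_{s,t}(x)/(\pi\sqrt{(t-x)(x-s)})$, where
\[
f_{s,t}(x)=\begin{cases}
1+A\bigl(1-\frac{\Delta_1}{1+ax}\bigr)+B\bigl(1-\frac{\Delta_2}{1-bx}\bigr),&\sigma\gamma>0,\\[1ex]
1+A\bigl(1-\frac{\Delta_1}{1+ax}\bigr)-\frac{x-m}{2a},&\sigma=0<\gamma,\\[1ex]
1-\frac{1+\sigma}2\bigl(x^2-mx-\frac{h^2}2\bigr),&\gamma=0.
\end{cases}
\]
\end{proposition}

\begin{proof}
The density is given by Proposition \ref{pr:eq} and \eqref{eq:table}. For the support, we must locate the minimizer of $F$ in $T_K$.

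The function $F(z,\cdot)$ is strictly convex on $D\cap(z,\infty)$, and its derivative is $(\cH_z(w)-1)/(w-z)$ by \eqref{eq:dF}. If $\sigma\gamma<1$, it attains its minimum at an interior point, by the first paragraph of the proof of Proposition \ref{pr:eq}. If $\sigma\gamma=1$, then $V$ is nonincreasing on $D$, so the minimum is at $1/b$. In both cases $t_*(z)$ is well defined and minimizes $F(z,\cdot)$. In the same way $s_*(z)$ minimizes $F(\cdot,z)$; here $V$ is nondecreasing on $D$ when $\gamma=1$.

By Lemma \ref{le:const}(i), the pair $(u_-,u_+)$ minimizes $F$ in each variable separately. As $F$ is convex and differentiable at this pair, it is the minimizer in $T_D$.

A local minimum of a convex function is global. So a wall that the support does not touch can be removed without changing the minimizer. Consider first a single wall, with $\zeta_2=1/b$. If $\zeta_1\le u_-$, the minimizer is $(u_-,u_+)$. If $\zeta_1>u_-$, the wall cannot be removed, so $s=\zeta_1$ and $t=t_*(\zeta_1)$. The case $\zeta_1=-1/a$ is symmetric.

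Now let $K$ be general. In each of the first three cases of \eqref{eq:supp}, the stated pair lies in $T_K$ and minimizes $F$ over a triangle containing $T_K$, so it is the minimizer. Conversely, if $t<\zeta_2$, we may remove the right wall, which puts us in the first or second case. If $s>\zeta_1$, we are in the first or third case. In all remaining cases, therefore, $s=\zeta_1$ and $t=\zeta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{pr:eq} gives the existence and uniqueness of $\mu_K$, and $C_V=\cE(\mu_D)$. The limit \eqref{eq:main} follows from \eqref{eq:ratio} and Proposition \ref{pr:free}.

Insert \eqref{eq:table} into \eqref{eq:energy} and use $\sum_{k\ge1}z^k/k=-\log(1-z)$. For instance, when $\sigma\gamma>0$,
\begin{align*}
-\frac14\sum_{k\ge1}kv_k^2&=-\sum_{k\ge1}\frac{(Ar_1^k+Br_2^k)^2}k\\
&=A^2\log(1-r_1^2)+2AB\log(1-r_1r_2)+B^2\log(1-r_2^2).
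\end{align*}
When $\sigma=0<\gamma$, we drop $B$ and add $m/(2a)$ to $v_0$ and $h/(2a)$ to $v_1$. When $\gamma=0$, the sum has two terms. In each case $\cE(\mu_K)=\Lambda(s,t)$. In particular $C_V=\Lambda(u_-,u_+)$, and \eqref{eq:CV} is Lemma \ref{le:const}(ii).

If $\gamma=0$, the dilation $x\mapsto\sqrt{(1+\sigma)/2}\,x$ turns $V$ into $x^2/2$. It changes $\Sigma$ by a constant, which cancels in $I_V$. So it carries $\mu_K$ and its rate to those of the Hermite problem. If $\sigma=0<\gamma$, then $V$ is itself the rescaled Laguerre potential, and the two problems coincide.

Finally, let $\gamma=1$ and $\sigma>0$. Then $A=0$, $B=(1-\sigma)/(2\sigma)$ and $1-r_2^2=\Delta_2/M_2^2$. By \eqref{eq:Lambda} and \eqref{eq:CAB} below,
\begin{align*}
I_V(\mu_K)={}&-\frac12\log\frac{t-s}4-2B(1+B)\log M_2+B^2\log\frac{\Delta_2}{1-\sigma}\\
&-\Bigl(B^2+B+\frac12\Bigr)\log(1+\sigma).
\end{align*}
This is \eqref{eq:crit}, since $B(B+2)=(1-\sigma)(1+3\sigma)/(4\sigma^2)$.
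\end{proof}

\begin{remark}
In \cite{WZ26}, the maps $s_*,t_*$ are called $a_{\gamma,\sigma},b_{\gamma,\sigma}$. The rate $\Phi^J_{\gamma,\sigma}(s,t)$ there is the quantity $\frac12\int V\dd\mu_K+\frac12(V(t)-U(t))-C_V$, with three logarithmic integrals evaluated separately. By \eqref{eq:EL} it equals $\Lambda(s,t)-C_V$. The Laguerre expression $\Phi^L_\gamma(s,t)$ there is obtained from $\Lambda(s,t)-C_V$ by substituting $1-r_1^2=\Delta_1/M_1^2$ and $ar_1h=1+am-\Delta_1$.
\end{remark}

\appendix

\section{Evaluation at the unconstrained endpoints}\label{app}

\begin{lemma}\label{le:const}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V(u_\pm)<\infty$, $u_-=s_*(u_+)$ and $u_+=t_*(u_-)$.
\item $\Lambda(u_-,u_+)$ equals the right side of \eqref{eq:CV}.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma=0$, then $u_\pm=\pm2/\sqrt{1+\sigma}$. Substitution gives $\cH_{u_\mp}(u_\pm)=1$ and $\Lambda(u_-,u_+)=\frac38+\frac14\log(1+\sigma)$, as required. Let $\gamma>0$. Expanding, we find
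\begin{gather*}
1+au_\pm=\frac{(R\pm a)^2}{1+\sigma},\qquad 1-bu_\pm=\frac{(R\mp b)^2}{1+\sigma},\\
R^2-a^2=(1+\sigma)(1-\gamma),\qquad R^2-b^2=(1+\sigma)(1-\sigma\gamma).
\end{gather*}

(i) These identities show that $R\ge\max\{a,b\}$ and $u_\pm\in D$. Moreover, $u_-=-1/a$ exactly when $\gamma=1$, and $u_+=1/b$ exactly when $\sigma\gamma=1$. So $V(u_\pm)<\infty$, and it remains to check that $\cH_{u_\mp}(u_\pm)=1$ whenever $u_\pm$ is interior to $D$. For $\sigma>0$ we have $2Aa=(R^2-a^2)/(a+b)$ and $2Bb=(R^2-b^2)/(a+b)$, so
\[
\cH_{u_\mp}(u_\pm)=\mp\frac{2Aa}{R\pm a}\pm\frac{2Bb}{R\mp b}
=\mp\frac{R\mp a}{a+b}\pm\frac{R\pm b}{a+b}=1 .
\]
For $\sigma=0$, the second term is replaced by $\pm1/a$. This again equals $\pm(R\pm b)/(a+b)$, since $R=1$ and $b=0$.

(ii) Let $\delta=\sigma\gamma/(1+\sigma)$. At $(s,t)=(u_-,u_+)$ we have $r_1=a/R$, $r_2=-b/R$ and
\begin{gather*}
M_1^2=M_2^2=1-\delta,\qquad \frac{h^2}4=\frac{1-\delta}{1+\sigma},\\
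1-r_1^2=\frac{1-\gamma}{1-\delta},\qquad 1-r_1r_2=\frac1{1-\delta},\qquad 1-r_2^2=\frac{1-\sigma\gamma}{1-\delta}.
\end{gather*}
For $\sigma>0$ this gives
\begin{equation}\label{eq:CAB}
\begin{split}
\Lambda(u_-,u_+)={}&A^2\log(1-\gamma)+B^2\log(1-\sigma\gamma)\\
&-\Bigl(A+B+\frac12\Bigr)^2\log(1-\delta)+\frac14\log(1+\sigma).
\end{split}
\end{equation}
This is \eqref{eq:CV}, because $1/\delta=1/\gamma+1/(\sigma\gamma)$ and hence $A+B+\frac12=(1-\delta)/(2\delta)$. For $\sigma=0$ we have $M_1=1$, $r_1=m=a$ and $h=2$, so $\Lambda(u_-,u_+)=A^2\log(1-\gamma)+1/(4\gamma)=g(\gamma)/4$.
\end{proof}

\end{document}
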